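\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Two-sided propagation estimates for SPME]{Sharp two-sided propagation estimates for stochastic porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stochastic porous medium equation, finite speed of propagation, waiting time, free boundary.}

\begin{document}

\begin{abstract}
We show that the positivity set of a solution to a porous medium equation with linear multiplicative space-time noise lies, at time $t$, between the positivity sets of the noise-free solution at times $t/K_t$ and $K_tt$. This holds for all continuous driving signals and all non-negative integrable initial data. The factor $K_t$ does not depend on the initial datum, and $K_t-1$ is of the optimal, linear order in the size of the noise. The solutions themselves obey an analogous pointwise comparison. We deduce a necessary and sufficient condition for waiting times, the best constant in the $\sqrt t$-law of propagation and, for fractional Brownian motion, Gaussian fluctuations of arrival times.
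\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to locate the free boundary of solutions to the stochastic porous medium equation (SPME)
\begin{equation}\label{SPME}
 dX_t=\Delta(|X_t|^{m-1}X_t)\,dt+\sum_{k=1}^Nf_kX_t\circ dz^{(k)}_t\quad\text{on }(0,\infty)\times\cO
\end{equation}
with zero Dirichlet data. Here $\cO\subset\R^d$ is bounded, connected and smooth, $d\ge1$, $m>1$, $f_k\in C^\infty(\bar\cO)$, and the $z^{(k)}$ are arbitrary continuous functions with $z^{(k)}_0=0$. The noise and its size are recorded by
\[
 \mu_t(\xi):=-\sum_{k=1}^Nf_k(\xi)z^{(k)}_t,\qquad \|\mu\|_t:=\sup_{s\le t}\|\mu_s\|_{C^2(\bar\cO)}.
\]

After a localization result of Barbu and R\"ockner \cite{BR12}, finite speed of propagation for \eqref{SPME} was established by Gess \cite{G13}. He proved that the support of a solution with $0\le X\le H$ advances in time $t$ by at most
\begin{equation}\label{gess}
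 \Big(C_t\,\frac{H^{m-1}t}{C_{det}}\Big)^{1/2},\qquad C_{det}=\frac{m-1}{2dm(m-1)+4m},\qquad \lim_{t\downarrow0}C_t=1 .
\end{equation}
This bound is one-sided and does not see the profile of the initial datum. For Brownian noise and $d\le3$, Fischer and Gr\"un \cite{FG15} found a condition on the profile which guarantees a waiting time and which agrees with the deterministic one up to a logarithmic factor. As reported in \cite{SU26}, Grillmeier's dissertation contains a necessary condition, which does not match the sufficient one. The recent works \cite{GSU26,SU26} treat the related questions for conservative noise.

We compare $X$ directly with the solution $u$ of $\partial_tu=\Delta u^m$ having the same initial and boundary data. Our main result, Theorem \ref{thm:supp}, states that for all $0\le X_0\in L^1(\cO)$ and all $t>0$
\begin{equation}\label{main}
 \{u_{t/K_t}>0\}\subseteq\{X_t>0\}\subseteq\{u_{K_tt}>0\}.
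\end{equation}
The factor $K_t$ is independent of $X_0$, and $K_t=1+C\|\mu\|_t$ when $\|\mu\|_t$ is small. For $X_0\le H$ we also identify the leading effect of the noise. Up to a relative error $O(\|\mu\|_t\sqrt{H^{m-1}t})$ in time, $X$ reaches a point $\xi$ when the local clock
\[
 F_t(\xi):=\int_0^te^{-(m-1)\mu_s(\xi)}\,ds
\]
shows the time at which $u$ reaches $\xi$. Neither error can be improved in order (Section \ref{sec:const} and Remark \ref{rem:opt}). On the way we prove the pointwise bounds
\[
 K^{-\frac m{m-1}}u_{t/K}\le X_t\le K^{\frac m{m-1}}u_{Kt},
\]
again with $K$ independent of $X_0$ (Theorem \ref{thm:point}). For these we only obtain $K=1+O(\|\mu\|_t^{1/3})$, and we do not claim that the exponent $1/3$ is optimal.

Section \ref{sec:appl} draws the consequences. Whether a waiting time occurs does not depend on the noise, and the deterministic criterion is necessary and sufficient, with no logarithmic loss. The constant $C_{det}$ in \eqref{gess} can be replaced by a strictly larger one, which is best possible. For fractional Brownian signals, small arrival times have Gaussian fluctuations with an explicit variance.

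The proofs start from the exponential transformation used in \cite{BR11,G13,G14}, and the clock $F$ is taken from \cite{G13}. A small convex or concave change of the unknown then absorbs all lower order terms and leaves an equation $\partial_tZ=\Delta(bZ^m)$. After integration in time, this equation has a comparison principle in which only the size of $b$ matters. Working with time integrals or potentials is classical, cf.\ \cite{P82,V07}, and we borrow from \cite{BV15} the idea of recovering pointwise bounds from them by monotonicity in time.

We use the following notation. Constants $c,C>0$ may change from line to line and depend only on $m$ and $\cO$ unless stated otherwise. We write $C_0^+$ for the non-negative continuous functions on $\bar\cO$ that vanish on $\partial\cO$. Let $\phi\in C_0^+$ solve $-\Delta\phi=1$, so that $\phi$ is comparable to $\dist(\cdot,\partial\cO)$. Extending $g\ge0$ by zero where necessary, we set
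\begin{gather*}
 \alpha:=\frac1{m-1},\qquad \beta:=\frac1{(d+1)(m-1)+2}<\frac12,\\
 L(t,g):=t\Big(\int_\cO g\phi\Big)^{m-1},\qquad
 \cM_R(g,\xi):=\sup_{0<r<R}r^{-d-2\alpha}\int_{B_r(\xi)}g .
\end{gather*}

We close with the facts on the deterministic equation that will be needed; a general reference is \cite{V07}. Let $S(t)$ be its order-preserving Dirichlet semigroup on $\cO$ and let $0\le g\in L^1$.
\begin{enumerate}
\item[(D1)] $S(t)(\lambda g)=\lambda S(\lambda^{m-1}t)g$ for $\lambda>0$, and $t\mapsto t^\alpha S(t)g$ is non-decreasing \cite{BC81}.
\item[(D2)] There is $\Theta\in C_0^+$, positive in $\cO$, such that $S(t)g\le t^{-\alpha}\Theta$ for all $g$. If $0\not\equiv g\in C_c^\infty(\cO)$, there is $t_g$ such that $S(t)g\ge(t+t_g)^{-\alpha}\Theta$ for $t\ge t_g$ \cite{AP81}.
\item[(D3)] For the Cauchy problem on $\R^d$ with datum $g$, the time at which the solution becomes positive at $\xi$ lies between $c\,\cM_\infty(g,\xi)^{1-m}$ and $C\cM_\infty(g,\xi)^{1-m}$ \cite{AC83,BCP84}; see also \cite{A85}.
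\end{enumerate}
For $\ve\in\R$ put $S^\ve(t)g:=e^{m\alpha\ve}S(e^\ve t)g$. Since $m\alpha=1+\alpha$, (D1) gives
\begin{equation}\label{absorb}
 S^{-\ve}(t)g\le e^{\ve_1}S(e^{\ve_2}t)g\le S^\ve(t)g\qquad\text{if }\ve\ge|\ve_1|+(1+\alpha)|\ve_2|.
\end{equation}

\section{Spatially constant noise}\label{sec:const}

Constant coefficients $f_k$ show what can be expected in general. In this case $X_t=e^{-\mu_t}u_{F_t}$ by \cite[Section 2]{G13}, and therefore
\[
 \{X_t>0\}=\{u_{F_t}>0\}.
\]
Fix $t,\delta>0$, let $\mu_s=-\delta s/t$, and let $u$ be a Barenblatt solution whose support stays inside $\cO$ up to time $F_t$. This support grows strictly, so \eqref{main} forces
\[
 K_t\ge\frac{F_t}t=\frac{e^{(m-1)\delta}-1}{(m-1)\delta}\ge1+\frac{m-1}2\,\delta .
\]
Thus $K_t-1$ must be at least linear in $\|\mu\|_t$ for small noise, and $K_t$ must be allowed to grow exponentially for large noise. Theorem \ref{thm:supp} attains both orders.

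\section{Spatially dependent noise}\label{sec:main}

As in \cite{G13,G14}, $X\ge0$ is called a solution to \eqref{SPME} if $Y:=e^\mu X$ solves
\begin{equation}\label{Y}
 \partial_sY=e^\mu\Delta(e^{-m\mu}Y^m)
\end{equation}
with zero Dirichlet data. With $a:=e^{-(m-1)\mu}$, $V:=Y^m$ and $c_\mu:=m^2|\nabla\mu|^2-m\Delta\mu$, this reads
\begin{equation}\label{Y2}
\begin{split}
 \partial_sY&=a(\Delta V-2m\nabla\mu\cdot\nabla V+c_\mu V)\\
 &=\dv(a\nabla V)-(m+1)a\nabla\mu\cdot\nabla V+ac_\mu V .
\end{split}
\end{equation}
In statements about \eqref{Y} we do not require $\mu_0=0$, so they apply on any time interval. We rely on the following known results.

\begin{proposition}\label{prop:known}
Let $T>0$.
\begin{enumerate}[(i)]
\item \cite{G14} For $0\le Y_0\in L^1(\cO)$ there is a unique generalized weak solution $0\le Y\in C([0,T];L^1(\cO))$ to \eqref{Y}. It depends monotonically and continuously on $Y_0\in L^1(\cO)$. For $s>0$ the family of all these solutions is bounded and equicontinuous on $[s,T]\times\bar\cO$. If $Y_0$ is bounded, then $Y$ is bounded and $Y^m\in L^2(0,T;H^1_0(\cO))$.
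\item \cite{G13} Bounded very weak sub- and supersolutions to \eqref{Y} with ordered initial and boundary data are ordered.
\item \cite{DB83} A bounded family of weak solutions to \eqref{Y2}, with $\|\mu\|_T$ bounded and with equicontinuous data on the parabolic boundary, is equicontinuous on $[0,T]\times\bar\cO$.
\end{enumerate}
\end{proposition}

By (i), convergence of the data in $L^1$ implies locally uniform convergence at positive times. By uniqueness, $X_{s+\cdot}$ is the solution with datum $X_s$ and noise $\mu_{s+\cdot}-\mu_s$.

For $Y_0\in C_0^+$ we use the following approximation. Choose smooth signals, constant near time $0$, that converge uniformly to $z$, and let $\mu^n$ be the corresponding noise. Choose $0\le g_n\in C_c^\infty(\cO)$ converging uniformly to $e^{-\mu_0}Y_0$. The problem
\[
 \partial_sX^n=\Delta(X^n)^m-(\partial_s\mu^n)X^n,\qquad X^n_0=g_n+\tfrac1n,\qquad X^n|_{\partial\cO}=\tfrac1n
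\]
has a smooth, strictly positive solution on $[0,T]\times\bar\cO$ by the maximum principle and \cite[Chapter V]{LSU}. The functions $Y^n:=e^{\mu^n}X^n$ solve \eqref{Y} with noise $\mu^n$. They are bounded uniformly in $n$, because multiples of $e^{\mu^n_{s_i}}(1+\phi)^{1/m}$ are supersolutions on the intervals $[s_i,s_{i+1}]$ of a fine partition independent of $n$ (cf.\ \cite[Lemma A.1]{G13}). Hence (ii) and (iii) give
\begin{equation}\label{approx}
 Y^n\to Y\quad\text{uniformly on }[0,T]\times\bar\cO .
\end{equation}

The appendix, which does not use the results proved below, contains the comparison lemmas and a-priori bounds quoted in this section.

\subsection{Removing the lower order terms}

\begin{lemma}[Reduction to conservative form]\label{lem:red}
Let $\mu$ and $Y>0$ be smooth on $[0,t]\times\bar\cO$ and satisfy \eqref{Y}, with arbitrary boundary values. Let $\delta,\ell>0$ be such that $\|\mu\|_t\le\delta\le A$ and
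\begin{equation}\label{hyp}
 s\|Y_s\|_\infty^{m-1}\le\ell^2(s/t)^{2\beta},\qquad 0<s\le t .
\end{equation}
If $\eta:=\delta(\ell+\ell^2)\le\frac18$, then there are smooth $b^\pm>0$ and positive classical solutions $Z^\pm\in C([0,t]\times\bar\cO)$ of
\[
 \partial_sZ^\pm=\Delta\big(b^\pm(Z^\pm)^m\big),\qquad Z^\pm=Y\text{ on the parabolic boundary},
\]
such that
\[
 |\log(b^\pm/a)|\le C\eta,\qquad e^{-C\eta}Z^-\le Y\le e^{C\eta}Z^+ .
\]
The constant $C$ may depend on $A$.
\end{lemma}

\begin{proof}
Let $\rho(s):=(s+s_0)/t$. Since $Y$ is bounded and $2\beta<1$, for small $s_0\in(0,t]$ we get from \eqref{hyp} that $Y^{m-1}\le2\ell^2t^{-1}\rho^{2\beta-1}$ on $[0,t]$. The function $\nu(s):=\delta t\ell^{-1}\rho^{1-\beta}$ therefore satisfies
\begin{equation}\label{nu}
 \nu Y^{m-1}\le4\eta\le\tfrac12,\qquad
 \frac{\delta^2}\nu+(\delta+\nu')Y^{m-1}\le C\eta\,t^{-1}\rho^{\beta-1}.
\end{equation}
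For $\sigma=\pm1$ put
\[
 \vartheta:=1+\sigma\nu Y^{m-1},\qquad P:=Y+\frac{\sigma\nu}mY^m,\qquad G:=Y^m+\frac{\sigma\nu m}{2m-1}Y^{2m-1}.
\]
Then $\partial_sP=\vartheta\,\partial_sY+\sigma\nu'V/m$, $\nabla G=\vartheta\nabla V$ and
\[
 \Delta G=\vartheta\Delta V+\sigma\nu\frac{m-1}m\frac{|\nabla V|^2}Y .
\]
With \eqref{Y2} and $\nabla a=-(m-1)a\nabla\mu$ we find
\[
 \partial_sP-\Delta(aG)=-\sigma a\nu\frac{m-1}m\frac{|\nabla V|^2}Y-2a\vartheta\nabla\mu\cdot\nabla V+a\vartheta c_\mu V-G\Delta a+\frac{\sigma\nu'}mV .
\]
The quantities $\vartheta$, $P/Y$ and $G/V$ lie in $[1-4\eta,1+4\eta]$. Young's inequality and \eqref{nu} thus yield
\begin{align*}
 \sigma\big(\partial_sP-\Delta(aG)\big)&\le-c\nu\frac{|\nabla V|^2}Y+C\delta|\nabla V|+C(\delta+\nu')V\\
 &\le C\Big(\frac{\delta^2}\nu+(\delta+\nu')Y^{m-1}\Big)Y\le C\eta\,t^{-1}\rho^{\beta-1}P .
\end{align*}
Let $\Lambda(s):=C_1\eta(1+\rho^\beta)$ and define
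\[
 \tilde Z:=e^{-\sigma\Lambda}P,\qquad b^\sigma:=e^{-\sigma\Lambda}aG/\tilde Z^m .
\]
If $C_1$ is large enough, then
\[
 \sigma\big(\partial_s\tilde Z-\Delta(b^\sigma\tilde Z^m)\big)\le0,\qquad \sigma(\tilde Z-Y)\le0 .
\]
Moreover $|\log(\tilde Z/Y)|+|\log(b^\sigma/a)|\le C\eta$.

In terms of $Q=b^\sigma(Z^\sigma)^m$, the equation for $Z^\sigma$ is
\[
 \partial_sQ=m(b^\sigma)^{1/m}Q^{1-1/m}\Delta Q+(\partial_s\log b^\sigma)Q .
\]
The maximum principle bounds $Q$ from above and away from zero, so $Z^\sigma$ exists by \cite[Chapter V]{LSU}. Classical comparison with the smooth function $b^\sigma\tilde Z^m$ gives $\sigma(\tilde Z-Z^\sigma)\le0$, which completes the proof.
\end{proof}

\subsection{Estimates on a single time interval}

In the next statement $\delta_0$ is the constant of Lemma \ref{lem:smooth}.

\begin{proposition}\label{prop:step}
Let $Y$ be the solution to \eqref{Y} with datum $Y_0\in C_0^+$, let $\|\mu\|_t\le\delta$ with $\delta>0$, and assume one of the following:
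\begin{enumerate}[(a)]
\item $\delta\le\delta_0$; in this case put $\gamma:=\delta(1+L(t,Y_0))$.
\item $t\sup_{s\le t}\|Y_s\|_\infty^{m-1}\le\ell^2$ and $\delta,\ell\in(0,A]$; in this case put $\gamma:=\delta\ell$.
\end{enumerate}
Let $w(s):=\int_0^s(S(r)Y_0)^m\,dr$, $\xi_0\in\cO$ and $F:=F_t(\xi_0)$. If $\gamma\le c$, then at the point $\xi_0$
\begin{gather}
 c\,w(e^{-C\gamma}F)\le\int_0^tY_s^m\,ds\le C\,w(e^{C\gamma}F),\label{step1}\\
 S^{-C\sqrt\gamma}(F+r)Y_0\le S(r)Y_t\le S^{C\sqrt\gamma}(F+r)Y_0\qquad\text{for }r\in[t/2,2t].\label{step2}
\end{gather}
In case (b) the constants may depend on $A$.
\end{proposition}

\begin{proof}
Condition \eqref{hyp} holds in case (b) because $2\beta<1$. In case (a) it holds with $\ell=C(1+L(t,Y_0))^\beta$ by Lemma \ref{lem:smooth}. In both cases $\delta(\ell+\ell^2)\le C\gamma$. By \eqref{approx}, for large $n$ the approximations $Y^n,\mu^n$ satisfy the same bounds with $2\ell,2\delta$ in place of $\ell,\delta$. We work with them and drop the index $n$.

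Take $Z^\pm,b^\pm$ from Lemma \ref{lem:red}. For $t<s\le5t$ set $Z^\pm_s:=S(s-t)Z_t^\pm$ and $b^\pm:=1$. Then $W^\pm(s):=\int_0^sb^\pm(Z^\pm)^m$ satisfies $Z^\pm_s=Y_0+\Delta W^\pm(s)$, and hence
\[
 \partial_sW^\pm=b^\pm(Y_0+\Delta W^\pm)^m,\qquad 0\le W^\pm\le\kappa:=Ctn^{-m}\ \text{ on }\partial\cO .
\]
Let $b_0(s):=a(s,\xi_0)$ for $s\le t$ and $b_0(s):=1$ for $s>t$. In case (a) we have $|b^\pm/b_0-1|\le C\gamma$. In case (b) we have
\[
 b^\pm\le Cb_0,\qquad \Big|\frac{b^\pm}{b_0}-1\Big|\le C\gamma+C\delta|\xi-\xi_0|=C\gamma\Big(1+\frac{|\xi-\xi_0|}\ell\Big),
\]
and $\|Y_0\|_\infty^{m-1}\int_0^{5t}b_0\le C\ell^2$. So Lemma \ref{lem:local} applies in both cases. As $ct\le F\le Ct$, it gives, at $\xi_0$ and for $0\le r\le4t$,
\begin{equation}\label{Wbound}
 w(F+r-C_2\gamma t)\le W^\pm(t+r)\le w(F+r+C_2\gamma t)+\kappa .
\end{equation}
Since $cW^-(t)\le\int_0^tY^m\le CW^+(t)$, the choice $r=0$ proves \eqref{step1} in the limit $n\to\infty$.

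Now let $r\in[t/3,3t]$ and $h:=\sqrt\gamma\,t$, and write $v(s):=S(s)Y_0(\xi_0)$. For small $\gamma$ we have $2C_2\gamma t\le h\le t/6$. Subtracting two instances of \eqref{Wbound} gives
\begin{align*}
 \int_r^{r+h}(S(s)Z_t^+)^m\,ds&\le\int_{F+r-C_2\gamma t}^{F+r+h+C_2\gamma t}v^m\,ds+\kappa,\\
 \int_{r-h}^r(S(s)Z_t^-)^m\,ds&\ge\int_{F+r-h+C_2\gamma t}^{F+r-C_2\gamma t}v^m\,ds-\kappa .
\end{align*}
We apply the monotonicity in (D1) to all four integrands and divide by $h$:
\begin{align*}
 (S(r)Z_t^+)^m&\le e^{C\sqrt\gamma}\,v(F+r+2h)^m+C\kappa/h,\\
 (S(r)Z_t^-)^m&\ge e^{-C\sqrt\gamma}\,v(F+r-h)^m-C\kappa/h .
\end{align*}
Finally, $\lambda^{-1}Z_t^-\le Y_t\le\lambda Z_t^+$ with $\lambda=e^{C\gamma}$, so that
\[
 \lambda^{-1}S(\lambda^{1-m}r)Z_t^-\le S(r)Y_t\le\lambda S(\lambda^{m-1}r)Z_t^+ .
\]
For $r\in[t/2,2t]$ the times $\lambda^{\pm(m-1)}r$ lie in $[t/3,3t]$. We combine the last two displays, let $n\to\infty$ and use \eqref{absorb} to obtain \eqref{step2}.
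\end{proof}

\subsection{Pointwise comparison with the deterministic solution}

Estimate \eqref{step2} controls $Y_t$ only after an additional noise-free period $r$. We remove this period by iterating over intervals that shrink geometrically towards $t$. The factor $\ell$ gained in case (b) makes the errors summable, whatever the modulus of continuity of the signal.

Let $\delta_1>0$ be a sufficiently small constant depending only on $m$ and $\cO$. Denote by $n_t$ the least number of intervals $[s_i,s_{i+1}]$ in a partition of $[0,t]$ such that $\|\mu_s-\mu_{s_i}\|_{C^2(\bar\cO)}\le\delta_1$ for $s\in[s_i,s_{i+1}]$. It is finite by continuity.

\begin{theorem}[Pointwise comparison]\label{thm:point}
Let $X$ be the solution to \eqref{SPME} with datum $0\le X_0\in L^1(\cO)$. For all $t>0$,
\[
 S^{-E}(t)X_0\le X_t\le S^E(t)X_0\quad\text{in }\cO
\]
with $E=Cn_t$. If $\|\mu\|_t\le\delta_1$, one can take $E=C\|\mu\|_t^{1/3}\le\log2$.
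\end{theorem}

\begin{proof}
By density we may assume $X_0\in C_0^+$. In Steps 1 and 2 let $\|\mu\|_t\le\delta\le\delta_1$ with $\delta>0$, and put $\theta:=\delta^{1/3}$. By \eqref{absorb}, the second assertion follows from
\begin{equation}\label{goal}
 S^{-C\theta}(t)Y_0\le Y_t\le S^{C\theta}(t)Y_0 .
\end{equation}

{\it Step 1: $L(t,Y_0)\le C_3/\theta$ for a fixed constant $C_3\ge1$.} This step does not use $\mu_0=0$. Fix $\xi_0\in\cO$ and put
\[
 t_j:=(1-2^{-j})t,\qquad F^j:=\int_{t_j}^{t_{j+1}}a(s,\xi_0)\,ds .
\]
On $[t_0,t_1]$, Proposition \ref{prop:step}(a) applies with $\gamma_0\le C\theta^2$. For $j\ge1$, Lemma \ref{lem:smooth} gives $Y^{m-1}\le C/t$ on $[t_j,t_{j+1}]$, so Proposition \ref{prop:step}(b) applies there with $\gamma_j=C\delta2^{-j/2}$. The exponents $\ve_j=C\sqrt{\gamma_j}$ in \eqref{step2} satisfy $\sum_j\ve_j\le C\theta$.

Given $n$, define $r_n:=t-t_n$ and $r_j:=e^{\ve_j}(F^j+r_{j+1})$ for $j<n$. Backward induction shows
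\[
 \Big|\log\frac{r_j}{t-t_j}\Big|\le(m-1)\delta+\sum_{i\ge j}\ve_i\le C\theta\le\log2 .
\]
Because $t-t_{j+1}=t_{j+1}-t_j$, we may use \eqref{step2} on $[t_j,t_{j+1}]$ with $r=r_{j+1}$. This gives
\[
 S(r_{j+1})Y_{t_{j+1}}(\xi_0)\le e^{m\alpha\ve_j}S(r_j)Y_{t_j}(\xi_0).
\]
Chaining these inequalities and using \eqref{absorb}, we get
\[
 S(t-t_n)Y_{t_n}(\xi_0)\le e^{C\theta}S(r_0)Y_0(\xi_0)\le S^{C\theta}(t)Y_0(\xi_0).
\]
The functions $Y_{t_n}\in C_0^+$ converge uniformly to $Y_t$. By Proposition \ref{prop:known}(iii) with $\mu=0$, the left-hand side therefore tends to $Y_t(\xi_0)$. This is the upper bound in \eqref{goal}. The lower bound follows in the same way with $r_j:=e^{-\ve_j}(F^j+r_{j+1})$.

{\it Step 2: $L(t,Y_0)>1/\theta$.} By (D2) and Lemma \ref{lem:large},
\[
 e^{-C\theta}t^{-\alpha}\Theta\le S(t)Y_0\le t^{-\alpha}\Theta .
\]
So it suffices to show that $Y_t$ lies between $e^{-C\theta}t^{-\alpha}\Theta$ and $e^{C\theta}t^{-\alpha}\Theta$. Choose $\lambda<1$ with $L(t,\lambda Y_0)=1/\theta$. Comparison, Step 1 and Lemma \ref{lem:large} yield
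\[
 Y_t\ge S^{-C\theta}(t)(\lambda Y_0)\ge e^{-C\theta}t^{-\alpha}\Theta .
\]
By Lemma \ref{lem:smooth}, $L(t,Y_{\theta t})\le C_3/\theta$ for a suitable $C_3$. Step 1 on $[\theta t,t]$ and (D2) then give
\[
 Y_t\le S^{C\theta}(t-\theta t)Y_{\theta t}\le e^{C\theta}t^{-\alpha}\Theta .
\]
Thus \eqref{goal} holds for all data.

{\it Step 3: arbitrary noise.} On each interval of the partition defining $n_t$ we now have
\[
 X_{s_{i+1}}\le2^{m\alpha}S\big(2(s_{i+1}-s_i)\big)X_{s_i}.
\]
Induction and the scaling in (D1) give $X_{s_i}\le2^{m\alpha i}S(s_i')X_0$ for some $s_i'\in[s_i,2^{mi}s_i]$. Likewise $X_{s_i}\ge2^{-m\alpha i}S(s_i'')X_0$ for some $s_i''\in[2^{-mi}s_i,s_i]$. We conclude by \eqref{absorb}.
\end{proof}

\subsection{Two-sided bounds on the propagation}

Let $u_t:=S(t)X_0$ and define the arrival times
\[
 \tau(\xi):=\inf\{t>0:X_t(\xi)>0\},\qquad \tau_{det}(\xi):=\inf\{t>0:u_t(\xi)>0\}.
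\]
Suppose $X_s(\xi)>0$ for some $s>0$. Then $S(r)X_s(\xi)>0$ for small $r$ by continuity, and for all $r$ by (D1). Theorem \ref{thm:point}, started at time $s$, shows that $X_t(\xi)>0$ for all $t>s$. Consequently, for $t>0$,
\begin{equation}\label{retain}
 X_t(\xi)>0\iff\tau(\xi)<t\iff\int_0^tY_s^m(\xi)\,ds>0 .
\end{equation}
The same holds for $u$.

\begin{theorem}[Two-sided propagation estimate]\label{thm:supp}
Let $X$ be the solution to \eqref{SPME} with datum $0\le X_0\in L^1(\cO)$, and let $t>0$.
\begin{enumerate}[(i)]
\item Put $K_t:=1+C\|\mu\|_t$ if $\|\mu\|_t\le\delta_1$, and $K_t:=e^{Cn_t}$ otherwise. Then
\[
 \{u_{t/K_t}>0\}\subseteq\{X_t>0\}\subseteq\{u_{K_tt}>0\}.
\]
\item For each $A>0$ there are $c_A,C_A>0$, depending only on $A,m,\cO$, with the following property. If $X_0\le H$, $\|\mu\|_t\le A$ and $H^{m-1}t\le c_A$, then with $\ve:=C_A\|\mu\|_t\sqrt{H^{m-1}t}$,
\[
 \{\xi:\tau_{det}(\xi)<e^{-\ve}F_t(\xi)\}\subseteq\{X_t>0\}\subseteq\{\xi:\tau_{det}(\xi)<e^{\ve}F_t(\xi)\}.
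\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The bound with $e^{Cn_t}$ is contained in Theorem \ref{thm:point}. Let $0<\delta:=\|\mu\|_t\le\delta_1$ and let $L_*$ be as in Lemma \ref{lem:large}. If $L(t,X_0)\ge2L_*$, then $u_{t/2}>0$ throughout $\cO$. By Theorem \ref{thm:point} also $X_t>0$ throughout $\cO$, and both inclusions hold.

Suppose $L(t,X_0)<2L_*$. For $X_0\in C_0^+$, Proposition \ref{prop:step}(a) and $|\log(F_t/t)|\le(m-1)\delta$ give
\[
 c\int_0^{e^{-C\delta}t}u_s^m\,ds\le\int_0^tY_s^m\,ds\le C\int_0^{e^{C\delta}t}u_s^m\,ds\quad\text{in }\cO .
\]
This extends to bounded $X_0$ by uniformly bounded approximation in $L^1$ and dominated convergence. It then extends to $X_0\in L^1$ by monotone convergence along $X_0\wedge n$. The claim follows from \eqref{retain}.

(ii) Since $e^\mu\Delta e^{-m\mu}\le C_A$, the solution of $y'=C_Ay^m$, $y(0)=H$, is a supersolution to \eqref{Y}. Hence $Y\le2H$ on $[0,t]$ if $c_A$ is small. Proposition \ref{prop:step}(b) with $\ell^2=(2H)^{m-1}t$ gives \eqref{step1} for $X_0\in C_0^+$ with $X_0\le H$, and by approximation for all $0\le X_0\le H$. We use \eqref{retain} once more.
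\end{proof}

\begin{remark}[Signed data]\label{rem:signed}
For signed $X_0\in L^1(\cO)$, the comparison principle of \cite{G14} bounds $|X|$ by the solution with datum $|X_0|$. All upper bounds therefore carry over to signed solutions. They also carry over to the bounded subsolutions considered in \cite{G13}.
\end{remark}

\section{Waiting times, best constant and fluctuations}\label{sec:appl}

Throughout this section $K_t$ is the factor from Theorem \ref{thm:supp}(i). Note that $K_t\to1$ as $t\downarrow0$.

\subsection{Waiting times}

\begin{corollary}[Waiting time criterion]\label{cor:wait}
Let $0\le X_0\in L^1(\cO)$, $\xi\in\cO$ and $\varrho:=c\dist(\xi,\partial\cO)$. Then
\begin{align*}
 X_t(\xi)&=0\quad\text{if }\ t\,\cM_\infty(X_0,\xi)^{m-1}\le c/K_t,\\
 X_t(\xi)&>0\quad\text{if }\ t\,\cM_\varrho(X_0,\xi)^{m-1}\ge CK_t .
\end{align*}
For any set $D\subseteq\cO$, $X$ vanishes on $D$ during some initial time interval if and only if $u$ does. If $\bar D\subset\cO$, this happens if and only if
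\[
 \sup_{\xi\in D}\ \sup_{r>0}\ r^{-d-\frac2{m-1}}\int_{B_r(\xi)}X_0<\infty .
\]
\end{corollary}

\begin{proof}
We have $\cM_\infty\le\cM_\varrho+\varrho^{-d-2\alpha}\|X_0\|_{L^1}$. In view of Theorem \ref{thm:supp}(i), it thus suffices to show
\begin{equation}\label{taudet}
 c\,\cM_\infty(X_0,\xi)^{1-m}\le\tau_{det}(\xi)\le C\cM_\varrho(X_0,\xi)^{1-m}.
\end{equation}
The first inequality follows from (D3), since $u$ lies below the solution of the Cauchy problem. For the second, let $r<\varrho$ and $M:=\int_{B_r(\xi)}X_0>0$. By (D3), the Cauchy solution with datum $X_01_{B_r(\xi)}$ is positive at $\xi$ at time $C(r^{-d-2\alpha}M)^{1-m}$. Again by (D3), up to this time it is supported in $B_{C'r}(\xi)$ with $C'=C'(d,m)$. If the constant in $\varrho$ is small, this ball is compactly contained in $\cO$. The Cauchy solution then solves the Dirichlet problem and lies below $u$.
\end{proof}

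In particular, for every integrable datum the support advances in time $t$ by at most $C(K_t\|X_0\|_{L^1}^{m-1}t)^{1/(d(m-1)+2)}$, which is the rate of the Barenblatt solution.

\subsection{The best constant for bounded data}

Let $C_*\in[0,\infty)$ be the time at which the bounded solution $U^*$ of the deterministic Cauchy problem with datum $1_{\{|\xi|\ge1\}}$ becomes positive at the origin.

\begin{corollary}[Best constant]\label{cor:const}
We have
\[
 C_*\ge\Big(1+\frac{d(m-1)}2\Big)^{2/d}C_{det}>C_{det}.
\]
If $|X_0|\le H$, then for all $t>0$ every point of $\supp X_t$ lies within distance
\[
 \Big(K_t\,\frac{H^{m-1}t}{C_*}\Big)^{1/2}
\]
of $\supp X_0$. For every noise, this statement fails if $C_*$ is replaced by a larger number.
\end{corollary}

\begin{proof}
Let $g:=1_{\{|\xi|\ge1\}}$ and $T_1:=(1+\frac d{2\alpha})^{2/d}C_{det}$. The function
\[
 U_s(\xi):=\Big(\frac{C_{det}|\xi|^2}{T_1-s}\Big)^\alpha,\qquad 0\le s<T_1,
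\]
solves $\partial_sU=\Delta U^m$. The maximum of $r^{-d-2\alpha}(r^d-1)$ is attained at $r^d=1+\frac d{2\alpha}$ and equals $\frac d{d+2\alpha}(C_{det}/T_1)^\alpha$. Therefore $\int_{B_r}(U_0-g)\ge0$ for all $r$, and the radial $C^1$ solution of $\Delta\psi=U_0-g$ with $\psi(0)=0$ is non-negative. The function $W:=\psi+\int_0^sU^m$ satisfies $g+\Delta W=U$ and $\partial_sW=U^m$, and it vanishes at the origin. By Lemma \ref{lem:comp}, the Dirichlet solution with datum $g$ on any ball $B_R(0)$ vanishes at the origin for $s<T_1$. Dirichlet solutions on domains exhausting $\R^d$ converge to $U^*$ locally uniformly at positive times. Hence $C_*\ge T_1$.

By Remark \ref{rem:signed} we may assume $X_0\ge0$. If $X_0=0$ on $B_R(\xi)$, comparison with a rescaling of $U^*$ gives $\tau_{det}(\xi)\ge C_*R^2H^{1-m}$, and Theorem \ref{thm:supp}(i) yields the bound on the support. For $X_0=H1_{\cO\setminus B_R(\xi)}$ and $R\to0$, the rescaled domains exhaust $\R^d$, so $\tau_{det}(\xi)H^{m-1}R^{-2}\to C_*$. By Theorem \ref{thm:supp}(i) the same holds for $\tau(\xi)$, which proves optimality.
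\end{proof}

\subsection{Fluctuations of arrival times}

\begin{corollary}[Gaussian fluctuations]
Let the $z^{(k)}$ be independent standard fractional Brownian motions with Hurst parameter $\mathsf h\in(0,1)$, and let $X_0\ge0$ be bounded and deterministic. If $\xi_n\to\xi$ and $0<t_n:=\tau_{det}(\xi_n)\to0$, then in law
\[
 \frac{\tau(\xi_n)-t_n}{t_n^{1+\mathsf h}}\longrightarrow\mathcal N\Big(0,\ \frac{(m-1)^2}{2\mathsf h+2}\sum_{k=1}^Nf_k(\xi)^2\Big).
\]
\end{corollary}

\begin{proof}
Put $\tau_n:=\tau(\xi_n)$ and $\omega_n:=\|\mu\|_{2t_n}$, so that $\omega_n\to0$. For large $n$, the two parts of Theorem \ref{thm:supp} give
\[
 \tau_n=t_n(1+O(\omega_n)),\qquad F_{\tau_n}(\xi_n)=t_n\big(1+O(\omega_n\sqrt{t_n})\big),
\]
with deterministic constants. Expanding the exponential in $F$, we obtain
\[
 \tau_n-t_n=(m-1)\int_0^{t_n}\mu_s(\xi_n)\,ds+O\big(t_n\omega_n(\omega_n+\sqrt{t_n})\big).
\]
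By self-similarity, $t_n^{-\mathsf h}\omega_n$ is tight, and $t_n^{-1-\mathsf h}\int_0^{t_n}z^{(k)}_s\,ds$ has the law of $\int_0^1z^{(k)}_s\,ds$. This law is $\mathcal N(0,1/(2\mathsf h+2))$.
\end{proof}

\begin{remark}[Optimality of Theorem \ref{thm:supp}(ii)]\label{rem:opt}
Let $0\in\cO$ and $X_0=H1_{\{\xi_1>R\}}$ with $R$ small. By \eqref{taudet}, $\sqrt{H^{m-1}\tau_{det}(0)}$ is comparable to $R$. Take $N=1$, $f_1(\xi)=\xi_1$ and $z_s=\delta\min(s/h,1)$ with $\delta\in(0,1]$. Then $F_t(0)=t$ and $\|\mu\|_t\le C\delta$. As $h\to0$, $Y_h$ stays bounded and tends to $X_0$ in distributions, so $X_h\to e^{\delta\xi_1}X_0$ in $H^{-1}(\cO)$. Since $S$ is a contraction in $H^{-1}(\cO)$, equicontinuity gives
\[
 X_t=S(t-h)X_h\to S(t)(e^{\delta\xi_1}X_0)\ge e^{\delta R}S(e^{(m-1)\delta R}t)X_0
\]
pointwise. Hence $\limsup_{h\to0}\tau(0)\le e^{-(m-1)\delta R}\tau_{det}(0)$, and the order of $\ve$ cannot be improved.
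\end{remark}

\appendix

\section{The integrated equation and a-priori bounds}

\subsection{Comparison for the integrated equation}

Fix $0\le g\in L^\infty(\cO)$. We call $W\in C([0,T]\times\bar\cO)$ \emph{admissible} if it has a left time derivative $\partial_sW$ at every point of $(0,T]\times\cO$, and if for every $s>0$ the distribution $g+\Delta W(s)$ is a continuous function on $\cO$. For example,
\[
 w(s):=\int_0^s(S(r)g)^m\,dr
\]
is admissible, vanishes on the parabolic boundary, and satisfies $g+\Delta w(s)=S(s)g$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $b\ge0$ be any function, and let $W_1,W_2$ be admissible with
\[
 \partial_sW_1\le b\,(g+\Delta W_1)_+^m,\qquad \partial_sW_2\ge b\,(g+\Delta W_2)_+^m .
\]
If $W_1\le W_2$ on the parabolic boundary, then $W_1\le W_2$ everywhere.
\end{lemma}

\begin{proof}
Otherwise, for small $\ve>0$ the function $W_1-W_2-\ve s$ attains a positive maximum at some $(s,\xi)\in(0,T]\times\cO$. There $\partial_sW_1>\partial_sW_2$, and hence $g+\Delta W_1>g+\Delta W_2$. By continuity, $\Delta(W_1-W_2)(s)$ is bounded below by a positive constant near $\xi$. This is impossible at a local maximum of a continuous function.
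\end{proof}

\begin{lemma}[Freezing the coefficient]\label{lem:local}
Let $W\ge0$ be admissible with $\partial_sW=b\,(g+\Delta W)_+^m$, where $b\ge0$. Suppose that $W(0)=0$ and $W\le\kappa$ on $\partial\cO$. Let $b_0(s)$ be bounded away from zero, left-continuous and piecewise continuous, and put $B(s):=\int_0^sb_0$. Let $\xi_0\in\cO$ and assume one of the following:
\begin{enumerate}[(a)]
\item $|b/b_0-1|\le\gamma$;
\item $b\le Ab_0$, $\ |b/b_0-1|\le\gamma(1+|\xi-\xi_0|/\ell)\ $ and $\ \|g\|_\infty^{m-1}B(T)\le\ell^2$.
\end{enumerate}
If $\gamma\le c$, then for $s\le T$
\[
 w\big((1-C\gamma)B(s),\xi_0\big)\le W(s,\xi_0)\le w\big((1+C\gamma)B(s),\xi_0\big)+\kappa .
\]
The constants depend only on $d,m$ and, in case (b), on $A$.
\end{lemma}

\begin{proof}
Using $B(s)$ as the time variable, we may assume $b_0=1$. In case (a), Lemma \ref{lem:comp} compares $W$ with $w((1-\gamma)s)$ and with $w((1+\gamma)s)+\kappa$.

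In case (b) we translate $\xi_0$ to $0$ and divide $s,\xi,g,W$ by $T,\ell,H,H\ell^2$ respectively, where $H:=(\ell^2/T)^\alpha$. This preserves the equation and reduces the claim to $T=\ell=1$ and $g\le1$. Let $p:=2m\alpha>2$ and
\[
 \chi(\xi):=2^p|\xi|^p(1+|\xi|^2)^{(1-p)/2}.
\]
Then $\chi\in C^2(\R^d)$, $\chi(0)=0$ and $\chi(\xi)\ge|\xi|$ for $|\xi|\ge1$. Moreover $|\Delta\chi|^m\le C\chi$, because $\Delta\chi$ is bounded, $|\Delta\chi|\le C|\xi|^{p-2}$ and $(p-2)m=p$. For $R\ge1$ let $\chi_R:=\chi(\cdot/R)$ and
\[
 W_\pm(s):=w\big((1\pm\gamma R^2)s\big)\pm\gamma R^2s\chi_R .
\]
Fix a sign and write $v:=S((1\pm\gamma R^2)s)g\in[0,1]$ and $q:=s(\Delta\chi)(\cdot/R)$. Then
\[
 g+\Delta W_\pm=v\pm\gamma q,\qquad \partial_sW_\pm=v^m\pm\gamma R^2(v^m+\chi_R).
\]
For $\gamma\le1$ we have
\[
 |(v\pm\gamma q)_+^m-v^m|\le C\gamma(v^m+|q|^m)\le C\gamma(v^m+\chi_R).
\]
Distinguishing $|\xi|\le R$ from $|\xi|>R$, we also get
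\[
 |b-1|v^m\le\gamma(1+R)v^m+\gamma R\chi_R .
\]
Since $b\le A$, there is thus a constant $C_4$, independent of $R$, with
\[
 |b\,(v\pm\gamma q)_+^m-v^m|\le\gamma(C_4+R)(v^m+\chi_R).
\]
Fix $R$ with $R^2\ge C_4+R$ and let $\gamma\le1/(2R^2)$. Then $W_+$ is a supersolution and $W_-$ is a subsolution. Lemma \ref{lem:comp} gives $W_-\le W\le W_++\kappa$, and we evaluate this at the origin.
\end{proof}

\subsection{Smoothing estimate}

\begin{lemma}\label{lem:smooth}
There is $\delta_0=\delta_0(m,\cO)>0$ such that, if $\|\mu\|_t\le\delta_0$ and $Y_0\in C_0^+$, the solution to \eqref{Y} satisfies
\[
 s\|Y_s\|_\infty^{m-1}\le C\min\{1,L(s,Y_0)^{2\beta}\},\qquad 0<s\le t .
\]
\end{lemma}

\begin{proof}
Choose $\delta_0$ so small that
\[
 e^\mu\Delta\big(e^{-m\mu}(1+\phi)\big)\le-\tfrac12,\qquad \Delta(e^\mu\phi)\le0 .
\]
By the first inequality, $C(s+s_0)^{-\alpha}(1+\phi)^{1/m}$ is a supersolution for a suitable $C$ and all $s_0>0$ (cf.\ \cite{G14}). This gives $s\|Y_s\|_\infty^{m-1}\le C$. By the second, testing \eqref{Y} with $\phi$ gives $\int Y_s\phi\le M:=\int Y_0\phi$.

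Assume $Y_0\not\equiv0$ and let $s\in(0,t]$ maximize $s^{1-2\beta}\|Y_s\|_\infty^{m-1}$. It suffices to prove the remaining bound for this $s$. Write $H:=\|Y_s\|_\infty=Y_s(\xi_0)$ and $r^2:=sH^{m-1}\le C$. Extend $Y$ by zero and put
\[
 y(\sigma,x):=H^{-1}Y(s\sigma,\xi_0+rx)\quad\text{on }Q:=(\tfrac12,1]\times B_1(0).
\]
By maximality, $y^{m-1}\le2$. On $\{y>\frac12\}$ the rescaled equation \eqref{Y2} is therefore uniformly parabolic with bounded coefficients. This set stays away from the rescaled boundary, because $Y$ is continuous and vanishes there. Hence $q:=(y-\frac12)_+$ satisfies, weakly in $Q$,
\[
 \partial_\sigma q-\dv(D\nabla q)+\mathbf b\cdot\nabla q\le C1_{\{y>1/2\}},\qquad c\le D\le C,\quad|\mathbf b|\le C .
\]
The local maximum estimate for such subsolutions \cite{AS67} gives
\[
 \tfrac12=q(1,0)\le C\big(\|q\|_{L^2(Q)}+\|1_{\{y>1/2\}}\|_{L^{d+2}(Q)}\big)\le C\,|Q\cap\{y>\tfrac12\}|^{\frac1{d+2}} .
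\]
So for some $s'\in[s/2,s]$ the set $\{Y_{s'}>H/2\}\cap B_r(\xi_0)$ has measure at least $cr^d$. Since $\partial\cO$ is smooth, the points of $\cO\cap B_r(\xi_0)$ within distance $\ve r$ of $\partial\cO$ have measure at most $C\ve r^d$. Choosing $\ve$ small, we find
\[
 M\ge\int Y_{s'}\phi\ge cHr^{d+1}.
\]
Thus $L(s,Y_0)=sM^{m-1}\ge c\,r^{2+(d+1)(m-1)}=c\,r^{1/\beta}$, that is, $r^2\le CL(s,Y_0)^{2\beta}$.
\end{proof}

\subsection{Deterministic solutions with large data}

The last lemma is a uniform version of (D2). Bounds of this kind are known, cf.\ \cite{BFV18}; we include a short proof that covers all dimensions.

\begin{lemma}\label{lem:large}
There is $L_*=L_*(m,\cO)$ such that, for $0\le g\in L^1(\cO)$ and $L(t,g)\ge L_*$,
\[
 S(t)g\ge\Big(1+\frac{L_*}{L(t,g)}\Big)^{-\alpha}t^{-\alpha}\Theta .
\]
\end{lemma}

\begin{proof}
By scaling and density we may assume $g\in C_0^+$ and $\int g\phi=1$. We have to show that $v_t:=S(t)g\ge(t+L_*)^{-\alpha}\Theta$ for $t\ge L_*$. Let $\lambda_1$ and $\varphi_1>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta$; $\varphi_1$ is comparable to $\phi$. Lemma \ref{lem:smooth} with $\mu=0$ gives
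\[
 \frac d{ds}\int v_s\varphi_1=-\lambda_1\int v_s^m\varphi_1\ge-Cs^{2\beta-1}\int v_s\varphi_1 ,
\]
so $\int v_1\varphi_1\ge c$ and $\max v_1\ge c$. By Proposition \ref{prop:known}(i), the functions $v_1\in C_0^+$ obtained in this way are equicontinuous. Each of them therefore dominates one of finitely many fixed non-trivial functions $0\le g_i\in C_c^\infty(\cO)$. By (D2), $L_*:=1+\max_it_{g_i}$ has the required property.
\end{proof}

\end{document}
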